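\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ksep}{k^s}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\degreecase}[1]{\medskip\noindent\underline{\defi{#1}}.}

\title{The degree of irrationality of del Pezzo surfaces via anticanonical pencils}
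\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Logan, V\'arilly-Alvarado and Zureick-Brown proved that a del Pezzo surface over any field has degree of irrationality $1$, $2$, $3$, $4$ or $6$. We give a short proof, by applying Riemann--Roch to a pencil of anticanonical curves through a closed point of least degree. The same argument shows that, when there is no rational point, this least degree equals the degree of irrationality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be an integral projective variety over a field $k$. Its \defi{degree of irrationality} $\irr_k X$ is the least degree of $k(X)$ over a subfield that is purely transcendental over $k$. A lower bound is given by $\delta(X)$, the least degree of a closed point of $X$. For a curve $C$ of genus $1$ this bound is nearly exact, since Riemann--Roch gives $\irr_k C=\max(2,\delta(C))$. We use this observation about curves to give a new proof of the following theorem about surfaces.

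\begin{theorem}[{\cite[Theorem~1.1]{LVZ}}]
\label{thm:main}
Every del Pezzo surface $X$ over a field $k$ satisfies $\irr_k X\in\{1,2,3,4,6\}$.
\end{theorem}

These five numbers are the proper divisors of $12$. Since a del Pezzo surface has degree at most $9$, Theorem~\ref{thm:main} follows at once from a more precise statement.

\begin{theorem}
\label{thm:precise}
If $X$ is a del Pezzo surface of degree $d$ over a field $k$, then
\[
\delta(X)\le \irr_k X\le \max(2,\delta(X))
\qquad\text{and}\qquad
\delta(X)\mid\gcd(d,12).
\]
\end{theorem}

To prove it, we pass an anticanonical pencil through a point of degree $\delta(X)$. The generic member is a curve over $k(t)$ that contains this point and has genus at most $1$. Riemann--Roch on that curve gives both the upper bound and the divisibility $\delta(X)\mid d$. This argument is the same for all degrees and all fields, and the point need not be separable or in general position. What remains is to find a point of small degree when $d=5$ or $d\ge7$, and the zeros of a $1$-form or of a vector field supply one.

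The proof occupies Sections~\ref{S:prelim} and~\ref{S:proof}. The only facts about del Pezzo surfaces that it quotes are the geometric ones in \S\ref{ss:background}. In Section~\ref{S:table}, which the proof does not need, we recover the table in \cite{LVZ} of the values that occur over finite, local, number, and arbitrary fields.

\subsection{Related work}

The proof of Logan, V\'arilly-Alvarado and Zureick-Brown \cite{LVZ} treats the nine degrees separately. It uses unirationality in degree $4$, Blunk's classification \cite{Blunk} in degree $6$, results of Shramov--Vologodsky and Trepalin \cite{SV,Trepalin} in degree $8$, and explicit computations in degrees $8$ and $9$. Most cases of Theorem~\ref{thm:precise} can be read off from their analysis. The exception is a surface of degree $8$ in characteristic $2$ whose points of least degree are inseparable and quadratic. There they obtain $\irr_k X=2$ generically and expect it always; Theorem~\ref{thm:precise} confirms this.

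Our tools have precedents. Lowering the degree of a point by Riemann--Roch on a curve through it is Coray's method \cite{Coray76,Coray77}, developed further by Colliot-Th\'el\`ene \cite{CT}. That a genus $1$ fibration with a section or bisection yields a double cover is classical, and is recalled for K3 surfaces in \cite[\S4.2]{LVZ}. Second Chern classes are used to study points on del Pezzo surfaces by Auel--Bernardara \cite{AB} and Voisin \cite{Voisin}, and zeros of vector fields are a familiar source of points on Severi--Brauer varieties (see \cite{KollarSB}). The existence of a rational point in degree $5$ is the theorem of Enriques and Swinnerton-Dyer \cite{SD}. The proof of it included here is in the spirit of Shepherd-Barron's vector bundle proof \cite{SB}, and counts the zeros of a logarithmic form as in \cite{CHKS}. Our contribution is Lemma~\ref{lemma:point} and its use to treat all degrees at once.

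\subsection{Notation}

We write $\kbar$ and $\ksep$ for algebraic and separable closures of $k$, and indicate base change by a subscript. The degree of a finite $k$-scheme $Z$ is $\deg Z=\dim_k\HH^0(\OO_Z)$, so $\delta(X)\le\deg Z$ for every nonempty finite $Z\subset X$. For schemes over $k(t)$, degrees and the dimensions $h^i$ are taken over $k(t)$. A \defi{curve} on a smooth surface is a nonzero effective divisor. ``Integral'' and ``component'' refer to the ground field, not to its algebraic closure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{S:prelim}

\subsection{Degree of Irrationality}

The lower bound comes from a standard specialization argument.

\begin{lemma}
\label{lemma:lower}
For an integral projective variety $X$ over $k$ we have $\delta(X_{k(t)})=\delta(X)\le\irr_k X$.
\end{lemma}

\begin{proof}
Clearly $\delta(X_{k(t)})\le\delta(X)$. Conversely, the closure in $X\times\A^1$ of a closed point of $X_{k(t)}$ of degree $n$ is finite and flat of degree $n$ over $\A^1$. Its fibre over $0$ shows that $\delta(X)\le n$. Finally, if $k(X)$ has degree $n$ over a purely transcendental extension $k'$ of $k$, then the generic point of $X$ is a $k(X)$-valued point of $X_{k'}$, so $\delta(X)=\delta(X_{k'})\le n$.
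\end{proof}

In particular, when studying $\delta(X)$ alone we may assume that $k$ is infinite.

\subsection{Background on del Pezzo Surfaces}
\label{ss:background}

From now on $X$ is a \defi{del Pezzo surface} over $k$: it is smooth, projective and geometrically integral, and $-K_X$ is ample. Put $d=K_X^2$ and $\delta=\delta(X)$. A curve $F\subset X$ has \defi{degree} $\deg F=-K_X\cdot F>0$. We use the following standard facts; see \cite[\S III.3]{Kollar} and \cite[Theorem~9.4.4]{Poonen}.
\begin{enumerate}
\item[(a)] The surface $X_{\ksep}$ is $\PP^1\times\PP^1$ or the blow-up of $\PP^2$ at $9-d$ rational points, no three of them collinear. In particular $h^1(\OO_X)=h^2(\OO_X)=0$.
\item[(b)] We have $h^0(-K_X)=d+1$, and over $\kbar$ the system $|{-K_X}|$ has an integral member.
\end{enumerate}
By Serre duality and the sequence $0\to\OO_X(K_X)\to\OO_X\to\OO_D\to0$, every $D\in|{-K_X}|$ satisfies
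\begin{equation}
\label{eq:genus}
h^0(\OO_D)=h^1(\OO_D)=1.
\end{equation}

\begin{lemma}
\label{lemma:base}
Let $V\subset\HH^0(X,-K_X)$ be a subspace of dimension at least $2$, with base scheme $Z$.
\begin{enumerate}
\item If $Z$ contains a curve $F$, then $\dim V\le d-\deg F$.
\item If $Z$ is finite, then $\dim V\le d+2-\deg Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k=\kbar$.

(1) Let $E\in|{-K_X}|$ be integral, and let $N=\OO_E(-K_X-F)$. Since $\HH^0(X,-F)=0$, restriction embeds $V\subset\HH^0(X,-K_X-F)$ in $\HH^0(E,N)$. Thus $N$ has two independent sections, and so has positive degree. As $\omega_E$ is trivial, Riemann--Roch gives $h^0(N)=\deg N=d-\deg F$.

(2) Choose $s_0,s_1\in V$ whose common zero scheme $W$ is finite. Then $Z\subset W$ and $\deg W=d$. If $s\in V$ vanishes on $W$, then $s/s_1$ is a regular function on the curve $\divisor(s_0)$. It is constant by \eqref{eq:genus}, so $s\in\langle s_0,s_1\rangle$. Hence $V/\langle s_0,s_1\rangle$ embeds in the space of sections of $\OO_W(-K_X)$ that vanish on $Z$, and this space has dimension $d-\deg Z$.
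\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}}
\label{S:proof}

We first show that minimality of the degree of a point can take the place of general position.

\begin{lemma}
\label{lemma:point}
There is a closed point $P\in X$ of degree $\delta$ such that the space $V\subset\HH^0(X,-K_X)$ of sections vanishing at $P$ has finite base scheme, and contains a section $s_0\ne0$ with $\divisor(s_0)$ regular at $P$.
\end{lemma}

\begin{proof}
Let $F\subset X$ be an integral curve. By (b) and Lemma~\ref{lemma:base}(1), some anticanonical section does not vanish on $F$. It cuts out on $F$ a finite scheme of degree $\deg F$, so
\begin{equation}
\label{eq:curves}
\deg F\ge\delta .
\end{equation}
In particular $\delta\le d$. If $\delta<d$, let $P$ be any closed point of degree $\delta$. If $\delta=d$, then all anticanonical curves are integral by \eqref{eq:curves}. Two distinct ones then meet in a finite scheme of degree $\delta$, which must be a single closed point of that degree; call it $P$. In both cases
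\[
\dim V\ge\max(2,\,d+1-\delta).
\]
By Lemma~\ref{lemma:base}(1) and \eqref{eq:curves}, the base scheme $Z$ of $V$ contains no curve. Lemma~\ref{lemma:base}(2) now gives $\deg Z\le\delta+1$. Hence $Z$ does not contain $\Spec(\OO_{X,P}/\mm_P^2)$, which has degree $3\delta$. So some $s_0\in V$ has local equation in $\mm_P\setminus\mm_P^2$.
\end{proof}

\begin{proposition}
\label{prop:pencil}
We have $\irr_k X\le\max(2,\delta)$ and $\delta\mid d$.
\end{proposition}

\begin{proof}
Take $P$, $V$ and $s_0$ as in Lemma~\ref{lemma:point}. Exactly one component of $\divisor(s_0)$ passes through $P$; choose $s_1\in V$ that does not vanish on it. The common part $F\ge0$ of $\divisor(s_0)$ and $\divisor(s_1)$ then misses $P$. Removing it gives sections $m_0,m_1$ of $\OO_X(-K_X-F)$ whose common zero set $B$ is finite and contains $P$. Consider the curve
\[
C=\{m_0=t\,m_1\}\subset X_{k(t)}.
\]
Away from $B_{k(t)}$ it is the generic fibre of the dominant morphism $m_0/m_1\colon X\setminus B\to\PP^1$. Being a Cartier divisor, it has no isolated or embedded points. So $C$ is integral, with function field $k(X)$.

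The point $P_{k(t)}$, which we again call $P$, is a closed point of $C$ of degree $\delta$. The class of $m_0-tm_1$ in $(\mm_P/\mm_P^2)\otimes_k k(t)$ is nonzero, because that of $m_0$ is. Thus $C$ is regular at $P$, and $P$ is a Cartier divisor on $C$. Finally, $C$ is contained in the anticanonical curve $\divisor(s_0-ts_1)$, so $h^1(\OO_C)\le1$ by \eqref{eq:genus}.

Let $A=P$ if $\delta\ge2$, and $A=2P$ if $\delta=1$. Riemann--Roch gives
\[
h^0(\OO_C(A))\ge h^0(\OO_C)-h^1(\OO_C)+\deg A>h^0(\OO_C).
\]
So there is a rational function $f$ on $C$ whose polar divisor is nonzero and at most $A$. It defines a finite map $C\to\PP^1_{k(t)}$ of degree at most $\deg A$. Therefore
\[
\irr_k X\le[k(X):k(t,f)]\le\max(2,\delta).
\]

For the second claim we may assume that $k$ is infinite. We can then choose $s_1$ to vanish on no component of $\divisor(s_0)$, so that $C$ is anticanonical and $\chi(\OO_C)=0$. Write $d=q\delta+r$ with $0<r\le\delta$. The line bundle $\OO_C(-K_X)\otimes\OO_C(-qP)$ has degree $r$, so it has a nonzero section by Riemann--Roch. The zero scheme of this section has degree $r$. By Lemma~\ref{lemma:lower} we get $\delta=\delta(X_{k(t)})\le r$, and so $r=\delta$.
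\end{proof}

In view of Lemma~\ref{lemma:lower} and Proposition~\ref{prop:pencil}, it remains to show that $\delta\mid12$ when $d=5,7,8,9$. We may assume that $k$ is infinite. Suppose that $\mathscr E$ is a vector bundle of rank $2$ on $X$ with $c_2(\mathscr E)>0$, and that over $\kbar$ it has a section with finitely many zeros. Since $X$ is proper, such sections form an open subset of the affine space $\HH^0(X,\mathscr E)$, so one of them is defined over $k$. Its zero scheme has degree $c_2(\mathscr E)$, whence
\begin{equation}
\label{eq:c2}
\delta\le c_2(\mathscr E).
\end{equation}
Recall also that $c_2(T_X)=c_2(\Omega^1_X)=12-d$, by Noether's formula.

\degreecase{Degree 5}
The surface $X_{\ksep}$ is the blow-up of $\PP^2$ at points $p_1,\dots,p_4$. Its $(-1)$-curves $D_1,\dots,D_{10}$ are the four exceptional divisors and the strict transforms of the six lines $\ell_{ij}=0$ joining $p_i$ to $p_j$. Their sum $D\sim-2K_X$ is defined over $k$ and has normal crossings, with $15$ nodes. Let $\mathscr E=\Omega^1_X(\log D)$. The residue sequence $0\to\Omega^1\to\mathscr E\to\bigoplus\OO_{D_i}\to0$ over $\ksep$ gives
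\[
c_2(\mathscr E)=c_2(\Omega^1_X)+K_X\cdot D+\sum_iD_i^2+\sum_{i<j}D_i\cdot D_j=7-10-10+15=2.
\]
For six constants $a_{ij}=a_{ji}\in\kbar$ with sum zero, the form $\sum_{i<j} a_{ij}\,d\ell_{ij}/\ell_{ij}$ is a section of $\mathscr E$. Its residues are the $a_{ij}$ and the four sums $\sum_{j\ne i}a_{ij}$. For a general choice all ten are nonzero, so the section vanishes nowhere on the ample divisor $D$, and hence has finitely many zeros. Thus $\delta\le2$ by \eqref{eq:c2}. Since $\delta\mid5$, we get $\delta=1$.

\degreecase{Degrees 7, 8 and 9}
By (a), the surface $X_{\kbar}$ is toric. It is therefore covered by finitely many affine planes whose coordinates $u,v$ are monomials $x^ay^b$ in the torus coordinates, with $\gcd(a,b)=1$. Choose $\lambda\in\kbar$ outside the prime field. The vector field $x\partial_x+\lambda y\partial_y$ multiplies such a monomial by $a+b\lambda\ne0$. On each chart it thus has the form $\alpha u\partial_u+\beta v\partial_v$ with $\alpha\beta\ne0$, and vanishes only at the origin. Applying \eqref{eq:c2} to $T_X$ gives $\delta\le12-d$. Since $\delta\mid d$, it follows that $\delta$ divides $1$, $4$, $3$ for $d=7$, $8$, $9$ respectively.

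\medskip
This proves Theorem~\ref{thm:precise}, and with it Theorem~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The values that occur}
\label{S:table}

We now recover \cite[Table~1]{LVZ}, shown below as Table~\ref{table:values}. Each entry lists the values attained over at least one field of the given type. We quote the following results, of which (i) and (iii)--(v) play the same role in \cite{LVZ}.
\begin{enumerate}
\item[(i)] If $d\ge5$ and $X(k)\ne\emptyset$, then $X$ is $k$-rational \cite[Theorem~2.1]{VA}.
\item[(ii)] If $k$ is perfect, $d\le4$ and $\Pic X$ has rank $1$, then $X$ is not $k$-rational \cite[Chapter~4]{Isk}.
\item[(iii)] If $k$ is finite, then $X(k)\ne\emptyset$ \cite[Theorem~27.1]{Manin}.
\item[(iv)] For $d\le4$ and large $q$, each conjugacy class in the Weyl group of the root lattice $K_X^\perp\subset\Pic X_{\kbar}$ is the Frobenius class of some del Pezzo surface of degree $d$ over $\F_q$ \cite[Corollary~1.8]{BFL}.
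\item[(v)] If $d=4$ and $k$ is local, then $\delta\le2$ \cite[Theorem~2.1]{CV23}. There are surfaces over $\Q$ with $d=4$ and $\delta>2$ \cite[Theorem~1 and its proof]{CV24}.
\end{enumerate}

By Theorem~\ref{thm:precise} and (i), no value outside the last column of the table occurs. Adding (iii) gives the same conclusion for the column of finite fields. The value $1$ is always attained, by blowing up rational points of $\PP^2$ over a large enough field. We take the remaining assertions by degree.

\degreecase{Degrees 1 to 4}
A Coxeter element has no eigenvalue $1$, so (iv) gives a surface of Picard rank $1$ over $\F_p$ for large $p$. It has a rational point by (iii). It is a hypersurface in a weighted projective space or an intersection of two quadrics \cite[\S9.4]{Poonen}, and we lift its equations to $\Z$. For $d=3,4$ we first move the point to $(1:0:\dots:0)$ and lift zero coefficients to zero, so that the point lifts too. Specialization of Picard groups is injective here, so the resulting del Pezzo surfaces over $\Q$ and $\Q_p$ also have Picard rank $1$. All these surfaces have $\delta\le2$, so $\irr_k X=2$ by (ii).

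The cubic surface $x^3+2y^3+7(z^3+2w^3)=0$ has no $\Q_7$-point, since $2$ is not a cube modulo $7$. It gives the value $3$ over $\Q$ and $\Q_7$. By (v), the value $4$ occurs over $\Q$ but over no local field.

\degreecase{Degree 6}
Let $k$ be $\Q$ or $\Q_p$, and let $C$ be a conic and $S$ a Severi--Brauer surface, both without $k$-points. By Theorem~\ref{thm:precise}, $\irr_k(C\times C)=2$ and $\irr_k S=3$. Blowing up a quadratic point on the diagonal of $C\times C$, or a cubic point of $S$, gives sextic del Pezzo surfaces with the same values. (The cubic point lies on no line, as a line defined over $k$ would split $S$.)

For the value $6$, put $a=(2+i)/(2-i)\in K=\Q(i)$ and $b=2\cos(2\pi/7)\in L=\Q(b)$. Both have norm $1$ over $\Q$. Define $U\subset\A^6_\Q$ by the equations
\[
N_{KL/K}(z)=a,\qquad N_{KL/L}(z)=b
\]
in a variable $z\in KL$. Over $\overline{\Q}$ they become $x_1x_2x_3=a$ and $x_jy_j=b_j$, where $b_1,b_2,b_3$ are the conjugates of $b$. After rescaling, $U_{\overline\Q}$ is thus a torus embedded by the characters $u^{\pm1},v^{\pm1},(uv)^{\pm1}$. So the closure $X\subset\PP^6$ of $U$ is a sextic del Pezzo surface. If $X$ has a point over a number field $k'$, then so does $U$, by (i). Since $b$ has a negative conjugate, $k'$ has no real place, and so it has even degree. The prime $5$ splits in $K$ and is inert in $L$, and $a$ has valuation $\pm1$ at the primes above it. The first equation therefore forces every completion of $k'$ above $5$ to have degree divisible by $3$. Hence $6\mid[k':\Q]$, and $\irr_\Q X=6$.

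It remains to exclude $6$ over a local field $k$, which we may take to be nonarchimedean. The two blow-downs $X_{\ksep}\to\PP^2$ pull a line back to classes $H,H'$ with $H+H'=-K_X$. Let $k'$ be the fixed field of the stabilizer of $H$, so that $[k':k]\le2$. Then $X_{k'}$ blows down to a Severi--Brauer surface. Up to sign, its class is the image $\beta$ of $H$ under the natural homomorphism $(\Pic X_{\ksep})^{\Gal(\ksep/k')}\to\Br k'$, which kills $K_X$. If $k'=k$, then $\irr_k X\le3$ by Theorem~\ref{thm:precise} in degree $9$. Otherwise the involution of $k'/k$ swaps $H$ and $H'$, so it sends $\beta$ to $-\beta$. It also preserves the local invariant, so $2\beta=0$. As $3\beta=0$, the surface $X_{k'}$ is rational and $\delta\le2$.

\degreecase{Degree 8}
The surface $C\times C$ above gives the value $2$. Over $k={\mathbb C}(t_1,\dots,t_4)$, the tensor product of the quaternion algebras $(t_1,t_2)$ and $(t_3,t_4)$ is a division algebra \cite[Example~1.5.7]{GS}. It is split by the residue field of any point on the product of the two associated conics, so this product has $\delta=4$.

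We must exclude $4$ over local fields and number fields. A surface of degree $8$ with no $k$-point is the Weil restriction of a conic $Q$ over a quadratic \'etale algebra $L$ \cite[Proposition~9.4.12]{Poonen}, so $X(k')=Q(L\otimes k')$. A conic over a local field has points over every quadratic extension. So if $k$ is local and nonarchimedean, then $X(k')\ne\emptyset$ for any quadratic field extension $k'\not\simeq L$. The archimedean case is trivial. If $k$ is a number field, then $X(k_v)=\emptyset$ for only finitely many places $v$. By weak approximation in $k$, there is a quadratic extension $k'$ such that $X$ has points over all completions of $k'$. The Hasse principle for conics gives $X(k')\ne\emptyset$.

\degreecase{Degree 9}
The surface $S$ above gives the value $3$. This accounts for every entry of the table.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$d$ & Finite & Local & Number & Arbitrary\\
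\midrule
1, 2 & 1,2 & 1,2 & 1,2 & 1,2\\
3 & 1,2 & 1,2,3 & 1,2,3 & 1,2,3\\
4 & 1,2 & 1,2 & 1,2,4 & 1,2,4\\
5, 7 & 1 & 1 & 1 & 1\\
6 & 1 & 1,2,3 & 1,2,3,6 & 1,2,3,6\\
8 & 1 & 1,2 & 1,2 & 1,2,4\\
9 & 1 & 1,3 & 1,3 & 1,3\\
\bottomrule
\end{tabular}
\medskip
\caption{Values of $\irr_k X$ by degree and type of field, first determined in \cite{LVZ}.}
\label{table:values}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Potential future work}

Proposition~\ref{prop:pencil} works because anticanonical curves have genus $1$. The same is true of the curve sections of a smooth Fano variety $Y$ of dimension $n$ with $-K_Y=(n-1)H$ for some $H\in\Pic Y$. One may ask whether $\irr_k Y\le\max(2,\delta(Y))$ for all such $Y$ over all fields.

\end{document}
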